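\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb,mathtools,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue,linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tail}{\overline{\Phi}}
\DeclareMathOperator{\cost}{cost}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{The Optimal Paucity Exponent in the Random Chowla Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

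\begin{document}

\begin{abstract}
Let $P\in\Z[x]$ be a non-linear polynomial without repeated roots. We prove that the number of $n$-tuples of distinct integers $x_i\in[N]$ for which every $P(x_i)$ is square-free and $P(x_1)\cdots P(x_n)$ is a square is
\[
O_{P,n,\ep}\bigl(N^{\frac n3+\ep}\bigr).
\]
The previous exponent, due to Pylaiev, was $\frac n2-\frac1{40n}$. For $P(x)=x^2+1$ we construct $\gg N^{\lfloor n/3\rfloor}$ such tuples, so the new exponent is best possible whenever $3\mid n$.

We also bound the number of such tuples in an arbitrary set $A\subseteq[N]$ in terms of $|A|$. As a consequence, the central limit theorem for a Rademacher random multiplicative function $f$ at polynomial arguments does not require a positive density of square-free values. For fixed $\eta>0$ and any set $A$ of at least $N^\eta$ integers in $[N]$ at which $P$ is square-free, the sum $|A|^{-1/2}\sum_{x\in A}f(P(x))$ is asymptotically Gaussian, and its tails are Gaussian up to a power of $\log N$.
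\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Chowla's conjecture predicts that the M\"obius function has mean zero along the values of a polynomial. One way to explore the finer behaviour of such sums is to replace the M\"obius function by a random model. A \textbf{Rademacher random multiplicative function} (RMF) is obtained from independent uniform signs $f(p)$, indexed by the primes, by setting
\[
f(m)=\begin{cases}\prod_{p\mid m}f(p)&\text{if $m$ is a non-zero square-free integer,}\\ 0&\text{otherwise.}\end{cases}
\]
If $m_1,\dots,m_n$ are square-free, then $\EE[f(m_1)\cdots f(m_n)]$ is $1$ when $|m_1\cdots m_n|$ is a square, and is $0$ otherwise. The moments of $\sum_x f(P(x))$ therefore count square products of polynomial values. These products are the subject of the present paper.

\begin{remark}
In what follows, $P\in\Z[x]$ has degree $d\ge2$, a positive leading coefficient and no repeated roots. We assume that $N\ge16$, so that $\log\log N>1$, and write $[N]=\{1,\dots,N\}$ and
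\[
\cS(N)=\{x\in[N]:P(x)\text{ is non-zero and square-free}\}.
\]
Implied constants may depend on $P$. Any other dependence is shown by a subscript.
\end{remark}

\subsection{Paucity in the Random Chowla Conjecture}

For the Steinhaus model, in which $f(p)$ is uniform on the unit circle, the central limit theorem at polynomial arguments is due to Klurman--Shkredov--Xu (\cite{KSX}), and all even moments were computed by Wang--Xu (\cite{WX}). For the Rademacher model, Chinis--Shala (\cite{CS}) treated quadratics and products of linear factors. De la Bret\`eche--Wang--Xu then proved the following:

\begin{thm}[Theorem 1.1 from \cite{BWX}]\label{thm:BWX}
Let $f$ be a Rademacher RMF, and suppose that $\liminf_{N\to\infty}|\cS(N)|/N>0$. Then, as $N\to\infty$,
\[
\frac1{\sqrt{|\cS(N)|}}\sum_{x\le N}f(P(x))\xrightarrow{d}\mathcal N(0,1).
\]
\end{thm}

Their proof uses martingales and a fourth moment. Pylaiev (\cite{Pyl}) independently obtained the Gaussian limit, when $|\cS(N)|/N$ has a positive limit, from a paucity estimate at every order:

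\begin{thm}[Theorem 1.5 from \cite{Pyl}, with the exponent given in its proof]\label{thm:Pyl}
The number of $(x_1,\dots,x_n)\in\cS(N)^n$ for which the values $P(x_i)$ are pairwise distinct and have a square product is $O_{n,\ep}\bigl(N^{\frac n2-\frac1{40n}+\ep}\bigr)$.
\end{thm}

For $A\subseteq\cS(N)$, let $T_n(A)$ be the number of $n$-tuples of pairwise distinct elements of $A$ with
\[
|P(x_1)P(x_2)\cdots P(x_n)|=\square,
\]
and put $T_n(N)=T_n(\cS(N))$. Every tuple in Theorem~\ref{thm:Pyl} is counted by $T_n(N)$. Our main result raises the saving over $\frac n2$ from $\frac1{40n}$ to $\frac n6$.

\begin{thm}\label{thm:main}
For every $n\ge1$ and $\ep>0$,
\[
T_n(N)\ll_{n,\ep}N^{\frac n3+\ep}.
\]
The exponent $\frac n3$ can be replaced by $\lfloor\frac n3\rfloor$ if $d\ge4$, or if $d=3$ and $n\not\equiv2\pmod3$. It can be replaced by $\lfloor\frac n3\rfloor+\frac14$ if $d=3$ and $n\equiv2\pmod 3$.
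\end{thm}

The next theorem shows that the exponent $\frac n3$ cannot be lowered for any $n$ divisible by $3$.

\begin{thm}\label{thm:lower}
Let $P(x)=x^2+1$ and $n\ge3$. Then $T_n(N)\gg_n N^{\lfloor n/3\rfloor}$ for all sufficiently large $N$.
\end{thm}

\begin{remark}
Thus the best exponent in Theorem~\ref{thm:Pyl} that is valid for all $P$ lies between $\lfloor\frac n3\rfloor$ and $\frac n3$. We expect it to be $\lfloor\frac n3\rfloor$ for every $n$. We have not proved this for $d=2$ and $3\nmid n$, or for $d=3$ and $n\equiv2\pmod3$. We also make no claim of optimality for an individual polynomial of degree at least $3$.
\end{remark}

\subsection{Random Chowla Conjecture on sparse sets}

To treat a sum over $A$ by moments, one needs $T_4(A)=o(|A|^2)$. By Theorem~\ref{thm:lower}, no general bound for $T_4(N)$ can give this when $|A|\le\sqrt N$. Our method, however, also gives bounds in terms of $|A|$. Let $\omega(m)$ be the number of distinct prime factors of $m$, and put
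\begin{equation}\label{eq:omega}
\omega_A=\max_{x\in A}\omega(P(x))\ll\frac{\log N}{\log\log N}.
\end{equation}

\begin{thm}\label{thm:sets}
There is a constant $C=C(P)>0$ such that, for all $n\ge1$ and all non-empty $A\subseteq\cS(N)$,
\[
T_n(A)\le|A|^{\sigma}\bigl(n^{\omega_A}(\log N)^n\bigr)^{Cn},
\qquad\text{where}\quad
\sigma=\begin{cases}3n/8&\text{if }d=2,\\ n/3&\text{if }d=3,\\ \lfloor n/3\rfloor&\text{if }d\ge4.\end{cases}
\]
In particular, $T_n(A)\ll_{n,\ep}|A|^\sigma N^\ep$.
\end{thm}

Since this is uniform in $n$, it also controls moments of growing order. For a Rademacher RMF $f$, write
\[
Z_A=\frac1{\sqrt{|A|}}\sum_{x\in A}f(P(x)).
\]
Let $\mathfrak m_k$ be the $k$-th moment of $\mathcal N(0,1)$, and let $\tail(t)=\PP(\mathcal N(0,1)>t)$.

\begin{thm}\label{thm:tails}
There is a constant $c=c(P)>0$ with the following property. Let $A\subseteq\cS(N)$ be non-empty, and let $L\ge2$ be an integer such that
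\begin{equation}\label{eq:L}
L^{\omega_A}(\log N)^L\le|A|^c.
\end{equation}
Then $|\EE[Z_A^k]-\mathfrak m_k|\le|A|^{-1/10}$ for $1\le k\le2L$. Moreover, for either sign and for $0\le t\le\sqrt L/20$,
\[
\PP(\pm Z_A>t)=\tail(t)\Bigl(1+O\Bigl(\frac{1+t}{\sqrt L}\Bigr)\Bigr).
\]
\end{thm}

\begin{corollary}\label{cor:clt}
Let $A_N\subseteq\cS(N)$ be arbitrary non-empty sets.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $|A_N|\ge N^{\psi(N)/\log\log N}$ for some $\psi(N)\to\infty$, then $Z_{A_N}\xrightarrow{d}\mathcal N(0,1)$.
\item If $|A_N|\ge N^\eta$ for a fixed $\eta\in(0,1]$, then $\PP(\pm Z_{A_N}>t)\sim\tail(t)$ uniformly for $0\le t\le(\log N)^{c_1\eta}$, where $c_1>0$ depends only on $P$.
\end{enumerate}
\end{corollary}

\begin{remark}
With $A_N=\cS(N)$, part (i) weakens the hypothesis of Theorem~\ref{thm:BWX} from $\gg N$ square-free values to $N^{\psi(N)/\log\log N}=N^{o(1)}$ of them. It applies equally to short intervals, to progressions of large modulus and to any other set containing that many. We do not know how to prove the Gaussian limit assuming only that $|\cS(N)|\to\infty$.
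\end{remark}

\subsection{Outline of the paper}
Section~\ref{section:clt} deduces Theorem~\ref{thm:tails} and Corollary~\ref{cor:clt} from Theorem~\ref{thm:sets}. Section~\ref{section:count} is the core of the paper: it proves Theorems~\ref{thm:main} and~\ref{thm:sets} together by an entropy argument. Section~\ref{section:lower} gives the construction for Theorem~\ref{thm:lower}.

\section{Chowla's conjecture for Rademacher RMF on sparse sets}\label{section:clt}

We assume Theorem~\ref{thm:sets} in this section. To pass from moments to tails we use the following lemma, which is proved in Section~\ref{subsection:tilting}.

\begin{lemma}\label{lem:tilting}
Let $L\ge2$ be an integer, and let $Z$ be a real random variable with $|\EE[Z^k]-\mathfrak m_k|\le e^{-L}$ for $1\le k\le2L$. Then, with an absolute implied constant,
\[
\PP(Z>t)=\tail(t)\Bigl(1+O\Bigl(\frac{1+t}{\sqrt L}\Bigr)\Bigr)\qquad\text{for }0\le t\le\frac{\sqrt L}{20}.
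\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:tails}]
Write $Q=|A|$ and take $c=\min\{\frac1{144C},\frac1{450}\}$. From \eqref{eq:L} we get $e^L\le Q^c\le N$. Hence $L\le\log N$, and \eqref{eq:L} now gives $L^L\le Q^c$. Since $2L\le L^2$, all $1\le j\le 2L$ satisfy
\[
j^j\le Q^{4c}\qquad\text{and}\qquad j^{\omega_A}(\log N)^j\le Q^{2c}.
\]
For these $j$, Theorem~\ref{thm:sets} yields
\[
T_j(A)\le Q^{j(\frac38+2cC)}\le Q^{\frac j2-\frac j9}.
\]

Let $1\le k\le2L$. Then $Q^{k/2}\,\EE[Z_A^k]$ is the number of tuples in $A^k$ with $|P(x_1)\cdots P(x_k)|=\square$. Suppose that exactly $j$ elements of $A$ occur an odd number of times in such a tuple. Mark one position for each of them, and split the other positions into pairs with equal entries. This defines an involution of $[k]$ with $j$ fixed points, and the entries at the fixed points form a tuple counted by $T_j(A)$. There are at most $k^k$ involutions, so the tuples with $j\ge1$ contribute at most
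\[
k^k\max_{1\le j\le k}T_j(A)\,Q^{-j/2}\le Q^{4c-\frac19}
\]
to $\EE[Z_A^k]$.

Tuples with $j=0$ exist only for even $k$. Their number then lies between
\[
\mathfrak m_k\,Q(Q-1)\cdots\bigl(Q-\tfrac k2+1\bigr)\qquad\text{and}\qquad\mathfrak m_k\,Q^{k/2},
\]
so their contribution differs from $\mathfrak m_k$ by at most $\mathfrak m_kk^2/Q\le Q^{8c-1}$. As $Q^c\ge2$, we conclude that
\[
|\EE[Z_A^k]-\mathfrak m_k|\le Q^{5c-\frac19}\le Q^{-\frac1{10}}\le e^{-L}.
\]
It remains to apply Lemma~\ref{lem:tilting} to $Z_A$ and to $-Z_A$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:clt}]
In case (i), \eqref{eq:omega} shows that \eqref{eq:L} holds for any fixed $L$ once $N$ is large. Letting $N\to\infty$ and then $L\to\infty$, we get $\PP(\pm Z_{A_N}>t)\to\tail(t)$ for every $t\ge0$.

In case (ii), take $L=\lfloor(\log N)^{3c_1\eta}\rfloor$ with $c_1<\frac16$. The left-hand side of \eqref{eq:L} is at most $N^{O(c_1\eta)+o(1)}$, so \eqref{eq:L} holds for large $N$ if $c_1$ is small enough. In the stated range, $1+t=o(\sqrt L)$.
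\end{proof}

\subsection{Proof of Lemma~\ref{lem:tilting}}\label{subsection:tilting}
We use Cram\'er's change of measure; results of the same kind, in terms of cumulants, can be found in \cite{SS}. We may assume that $L$ is large, since the claim is trivial for bounded $L$.

As $\mathfrak m_{2L}\le L^L$, we have
\begin{equation}\label{eq:markov}
\EE\bigl[(Z/2\sqrt L)^{2L}\bigr]\le2\cdot4^{-L}.
\end{equation}
Put $\Psi(\zeta)=\EE\bigl[e^{\zeta Z}\mathbf 1_{|Z|\le2\sqrt L}\bigr]$ and $e_L(u)=\sum_{k<L}u^k/k!$. Let $\zeta$ be a complex number with $|\zeta|\le\sqrt L/10$.
\begin{itemize}
\item If $|Z|\le2\sqrt L$, then $|\zeta Z|\le L/5$, so $e^{\zeta Z}-e_L(\zeta Z)\ll(e/5)^L\le e^{-L/2}$.
\item If $|Z|>2\sqrt L$, then $|e_L(\zeta Z)|\le e^{L/5}(Z/2\sqrt L)^{2L}$.
\end{itemize}
Using \eqref{eq:markov} and then the hypothesis on the moments, we obtain
\begin{align*}
\Psi(\zeta)&=\EE[e_L(\zeta Z)]+O(e^{-L/2})\\
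&=\sum_{2j<L}\frac{(\zeta^2/2)^j}{j!}+O(e^{-L/2})=e^{\zeta^2/2}+O(e^{-L/2}).
\end{align*}

Let $\nu$ be the probability measure with density $\Psi(t)^{-1}e^{tz}\mathbf 1_{|z|\le2\sqrt L}$ with respect to the law of $Z$. The characteristic functions of $\nu$ and of $\mathcal N(t,1)$ differ by the entire function
\[
D(u)=\frac{\Psi(t+iu)}{\Psi(t)}-e^{itu-u^2/2}.
\]
Our estimate for $\Psi$ gives $D(u)\ll e^{-L/2}$ for real $|u|\le\sqrt L/20$ and for complex $|u|\le1$. Since $D(0)=0$, the Schwarz lemma shows that $D(u)\ll|u|e^{-L/2}$ on this real interval. By Esseen's smoothing inequality, the distribution functions of $\nu$ and $\mathcal N(t,1)$ differ everywhere by
\[
\ll\int_{|u|\le\sqrt L/20}\Bigl|\frac{D(u)}u\Bigr|\,du+\frac1{\sqrt L}\ll\frac1{\sqrt L}.
\]
Integration by parts now gives
\[
\PP(t<Z\le2\sqrt L)=\Psi(t)\int_{(t,\infty)}e^{-tz}\,d\nu(z)
=\Psi(t)\Bigl(e^{-t^2/2}\,\tail(t)+O\bigl(e^{-t^2}L^{-1/2}\bigr)\Bigr).
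\]
Together with \eqref{eq:markov}, this shows that $\PP(Z>t)=\tail(t)+O(e^{-t^2/2}L^{-1/2})$. The lemma follows because $\tail(t)\asymp e^{-t^2/2}/(1+t)$. \qed

\section{Counting square products}\label{section:count}

\subsection{Overview of the argument}
We start from the $\gcd$-table of \cite[Lemma 2.4]{Pyl}; related decompositions for $n=4$ appear in \cite{BWX}. As in \cite{Pyl}, the rows of the table are revealed in turn, and the entries already seen impose a congruence on the next variable. We add three ingredients.
\begin{itemize}
\item A non-trivial ratio $P(x)/P(y)$ determines $(x,y)$ up to $N^{o(1)}$ choices.
\item We measure the cost of a row by its conditional entropy. This allows two closely related rows to be revealed for half the price of one.
\item We remove the triples that can be recovered from one of their members, and reveal the remaining rows in a random order.
\end{itemize}
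Averaging over a random order is familiar from the proof of the Caro--Wei bound (see \cite{AS}) and from Radhakrishnan's proof of Br\'egman's theorem (\cite{Rad}).

\subsection{Polynomial values with a prescribed ratio}
Modulo a prime not dividing its leading coefficient, $P$ has at most $d$ roots. Hence, for square-free $g$,
\begin{equation}\label{eq:roots}
\#\{x\bmod g:P(x)\equiv0\ (\mathrm{mod}\ g)\}\ll d^{\omega(g)}.
\end{equation}
Our only other arithmetic input is the next lemma. For $d\ge3$, the corresponding bounds in \cite{WX,CS,BWX,Pyl} are $N^{1/2+\ep}$ or $N^{1/3+\ep}$, and come from the Bombieri--Pila theorem.

\begin{lemma}\label{lem:ratio}
Let $A\subseteq\cS(N)$ be non-empty, and let $r$ be a positive rational number. The number of $(x,y)\in A^2$ with $x\ne y$ and $|P(x)|=r|P(y)|$ is $O(d^{\omega_A}\log N)$, uniformly in $r$.
\end{lemma}

\begin{proof}
Choose $x_0\ge1$ such that $P$ is positive and strictly increasing on $[x_0,\infty)$. There are $O(1)$ solutions with $\min\{x,y\}<x_0$, because either variable determines the other up to $2d$ choices. For the remaining solutions we have $r\ne1$. By symmetry we may assume that $r>1$, so that $x>y$.

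Write $r=b/a$ in lowest terms. Then $b\mid P(x)$. If there is any solution, $b$ is therefore square-free with $\omega(b)\le\omega_A$, and by \eqref{eq:roots} the variable $x$ lies in one of $O(d^{\omega_A})$ classes modulo $b$. It suffices to show that, for each class $\xi$ and each $Y\ge1$, there are $O(1)$ solutions with
\[
x=\xi+bz,\qquad z\in\Z,\qquad Y\le y<2Y.
\]

Let $a_d$ be the leading coefficient of $P$. There is a constant $\alpha$ such that $(P(x)/a_d)^{1/d}=x+\alpha+O(1/x)$ for $x\ge x_0$. Put $\lambda=r^{1/d}$, so that $1<\lambda\le b$. Taking $d$-th roots in the equation gives
\[
x+\alpha-\lambda(y+\alpha)\ll\frac1x+\frac\lambda y\ll\frac bY.
\]
After division by $b$, this confines the lattice points $(y,z)$ to a parallelogram with vertical sides of length $O(1/Y)$ at horizontal distance $Y$. Its area is $O(1)$. By Pick's theorem, the convex hull of $k$ lattice points that are not collinear has area at least $(k-2)/2$. So either there are $O(1)$ solutions, or they all lie on a line.

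Suppose that more than $d$ solutions lie on a line. Distinct solutions have distinct values of $y$, so the line has the form $x=uy+v$, and $P(uy+v)=rP(y)$ identically. Then $u^d=r$, so $|u|>1$, and $y\mapsto uy+v$ permutes the roots of $P$. This is impossible, because the roots form a finite set of positive diameter (compare \cite[Lemma 2.5]{WX}).
\end{proof}

\subsection{Entropy of a gcd-table}
We have $T_1(A)\le2d$, so from now on $n\ge2$. Fix a non-empty set $A\subseteq\cS(N)$, and put
\[
h=\log|A|,\qquad\Delta=\omega_A\log n+n\log\log N.
\]
No implied constant in the rest of this section depends on $n$ or $A$ unless indicated.

Consider a tuple counted by $T_n(A)$. Each prime $p$ divides $P(x_i)$ for an even number of indices $i$. Split these indices into pairs, and let $g_{ij}=g_{ji}$ be the product of the primes for which $i$ is paired with $j$. Then
\begin{equation}\label{eq:table}
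|P(x_i)|=\prod_{j\ne i}g_{ij}\qquad(1\le i\le n).
\end{equation}
We fix one such table for each tuple, and call the array $w_{ij}=\lfloor\log g_{ij}\rfloor$ the \emph{type} of the tuple. There are at most $(\log N)^{O(n^2)}\le e^{O(n\Delta)}$ types, so we may count the tuples of one type at a time.

Fix a type that occurs. For $J\subseteq[n]\setminus\{i\}$, write
\[
w_i(J)=\sum_{j\in J}w_{ij},\qquad\beta_i=\frac1d\sum_{j\ne i}w_{ij}.
\]
By \eqref{eq:table}, $d\beta_i\le\log|P(x_i)|\le d\beta_i+n$. Since $|P(x)|\asymp x^d$ on $\cS(N)$, it follows that
\begin{equation}\label{eq:beta}
\beta_i\le\log N+O(1)\qquad\text{and}\qquad x_i\ll e^{\beta_i+n}.
\end{equation}

Let $(X_1,\dots,X_n)$ be a uniformly random tuple of the fixed type, and let $(G_{ij})$ be its table. The \emph{$i$-th row} is $R_i=(X_i,(G_{ij})_{j\ne i})$, and we write $R_I=(R_i)_{i\in I}$. For disjoint sets $I$ and $J$, put
\[
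G(I,J)=(G_{ij})_{i\in I,\,j\in J}.
\]
Because the table is symmetric, $G(I,J)$ is both a function of $R_I$ and a function of $R_J$. If $H$ denotes Shannon entropy with natural logarithms, the number of tuples of our type is $\exp H(R_{[n]})$.

\begin{lemma}\label{lem:rows}
With the notation $u_+=\max\{u,0\}$, the following bounds hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $H(R_i)\le h+\Delta$.
\item If $i\notin J$, then $H(R_i\mid G(\{i\},J))\le(\beta_i-w_i(J))_++O(\Delta)$.
\item If $|B|=2$, then $H(R_B\mid G(B,[n]\setminus B))\ll\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $X_i$, the row $R_i$ is specified by distributing the prime factors of $P(X_i)$ among its entries. There are at most $n^{\omega_A}\le e^\Delta$ ways to do this, which proves (a).

Given $G(\{i\},J)$, we know a square-free divisor of $P(X_i)$ that is at least $e^{w_i(J)}$. By \eqref{eq:roots} and \eqref{eq:beta}, this leaves $O\bigl(d^{\omega_A}(1+e^{\beta_i+n-w_i(J)})\bigr)$ values for $X_i$. This proves (b).

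Finally, let $B=\{i,j\}$. By \eqref{eq:table}, the ratio $|P(X_i)/P(X_j)|=\prod_{k\notin B}G_{ik}/G_{jk}$ is determined by $G(B,[n]\setminus B)$. Since $X_i\ne X_j$, part (c) follows from Lemma~\ref{lem:ratio}.
\end{proof}

We need two standard inequalities. If $U$ and $V$ are functions of $R$, then subadditivity gives
\begin{equation}\label{eq:two}
H(R\mid U)+H(R\mid V)=2H(R)-H(U)-H(V)\le H(R)+H(R\mid U,V).
\end{equation}
The second is a form of Shearer's lemma (\cite{CGFS}). Let $\EE_S$ be the average over a random set $S\subseteq[k]$ that contains each index with probability $s$. Then
\begin{equation}\label{eq:shearer}
\EE_S\,H\bigl((U_l)_{l\in S}\mid V\bigr)\ge s\,H(U_1,\dots,U_k\mid V).
\end{equation}
Indeed, for each fixed $S$ the entropy on the left is at least $\sum_{l\in S}H(U_l\mid U_1,\dots,U_{l-1},V)$.

\subsection{Chains, pairs and singletons}

\begin{defn}
A set $J\subseteq[n]\setminus\{i\}$ \emph{controls} $i$ if $w_i(J)\ge\beta_i$. A \emph{chain} is a triple $(i,j,k)$ of distinct indices such that $\{i\}$ controls $j$ and $\{i,j\}$ controls $k$.
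\end{defn}

These notions depend only on the type. By Lemma~\ref{lem:rows}(b),
\begin{equation}\label{eq:control}
H(R_i\mid R_J)\le H(R_i\mid G(\{i\},J))\ll\Delta\qquad\text{if $J$ controls $i$.}
\end{equation}

Choose a maximal family of disjoint chains. Let $q$ be their number and $K$ their union, and put $M=[n]\setminus K$ and $m=|M|=n-3q$. By Lemma~\ref{lem:rows}(a) and \eqref{eq:control},
\begin{equation}\label{eq:chains}
H(R_K)\le qh+O(n\Delta).
\end{equation}
Inside $M$, choose a maximal family of disjoint \emph{pairs} $\{i,j\}$ in which $\{i\}$ controls $j$. The remaining elements of $M$ form \emph{singletons}. We refer to the pairs and singletons as \emph{blocks}. The two maximality conditions imply that
\begin{equation}\label{eq:maximal}
\text{if $\{i\}$ is a singleton, then no other block controls $i$.}
\end{equation}
Indeed, a pair controlling $i$ would give a further chain, and a singleton controlling $i$ would give a further pair.

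Assign independent times $\tau_B$, uniform on $[0,1]$, to the blocks. Let $J_B$ be the union of $K$ and of all blocks with time less than $\tau_B$. Define
\[
\cost(B)=\EE_\tau\,H\bigl(R_B\mid G(B,J_B)\bigr),
\]
where the entropy is computed for fixed times and then averaged. For fixed distinct times, the chain rule gives $H(R_M\mid R_K)=\sum_BH(R_B\mid R_{J_B})$. Since $G(B,J_B)$ is a function of $R_{J_B}$, we obtain
\begin{equation}\label{eq:total}
H(R_M\mid R_K)\le\sum_B\cost(B).
\end{equation}

\begin{lemma}\label{lem:pair}
If $B$ is a pair, then $\cost(B)\le\frac h2+O(\Delta)$.
\end{lemma}

\begin{proof}
One element of $B$ controls the other, so $H(R_B)\le h+O(\Delta)$. Let $J_B'$ be the union of $K$ and of all blocks with time greater than $\tau_B$. Almost surely $J_B\cup J_B'=[n]\setminus B$, so \eqref{eq:two} and Lemma~\ref{lem:rows}(c) give
\[
H\bigl(R_B\mid G(B,J_B)\bigr)+H\bigl(R_B\mid G(B,J_B')\bigr)\le h+O(\Delta).
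\]
The sets $J_B$ and $J_B'$ have the same distribution, so both terms on the left have average $\cost(B)$.
\end{proof}

For singletons we give two bounds. The first is the stronger when $A$ is dense, while the second depends on $h$ in place of $\log N$.

\begin{lemma}\label{lem:single}
If $\{i\}$ is a singleton, then
\[
\cost(\{i\})\le\min\Bigl\{\frac{\log N}{d+1},\ \frac{3h}{2(d+2)}\Bigr\}+O(\Delta).
\]
\end{lemma}

\begin{proof}
If $K$ controls $i$, then the cost is $O(\Delta)$ by \eqref{eq:control}, so assume that it does not. Let $\mathcal D$ be the partition of $[n]\setminus\{i\}$ into the other blocks and, if it is non-empty, the set $K$. By \eqref{eq:maximal},
\begin{equation}\label{eq:spread}
0\le w_i(D)<\beta_i\quad\text{for all }D\in\mathcal D,\qquad\sum_{D\in\mathcal D}w_i(D)=d\beta_i.
\end{equation}
Give $K$ an independent uniform time as well, and let $J^*$ be the union of those $D\in\mathcal D$ with $\tau_D<\tau_{\{i\}}$. The function
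\[
\phi(J)=H\bigl(R_i\mid G(\{i\},J)\bigr)=H(R_i)-H\bigl(G(\{i\},J)\bigr)
\]
is non-increasing in $J$, and $J^*\subseteq J_{\{i\}}$. Hence $\cost(\{i\})\le\EE_\tau\phi(J^*)$.

\medskip
\noindent\textbf{The first bound.}
For a vector $v=(v_D)_{D\in\mathcal D}$, put
\[
F(v)=\EE_\tau\Bigl(\beta_i-\sum_{D:\,\tau_D<\tau_{\{i\}}}v_D\Bigr)_+.
\]
Lemma~\ref{lem:rows}(b) gives $\EE_\tau\phi(J^*)\le F\bigl((w_i(D))_D\bigr)+O(\Delta)$. By \eqref{eq:spread}, the point $(w_i(D))_D$ lies in the polytope
\[
\Bigl\{v:0\le v_D\le\beta_i,\ \sum_Dv_D=d\beta_i\Bigr\}.
\]
As $F$ is convex, its maximum on this polytope is attained at a vertex. Since $d$ is an integer, a vertex has $d$ coordinates equal to $\beta_i$ and all others equal to $0$. At such a point the quantity being averaged is $\beta_i$ if $\tau_{\{i\}}$ is the least of $d+1$ given times, and is $0$ otherwise. So the maximum is $\beta_i/(d+1)$, and the first bound follows from \eqref{eq:beta}.

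\medskip
\noindent\textbf{The second bound.}
Starting from $\mathcal D$, repeatedly merge two parts whose union does not control $i$, for as long as this is possible. We arrive at a partition $\Gamma_1,\dots,\Gamma_r$ of $[n]\setminus\{i\}$ in which no part controls $i$, but the union of any two parts does. The total weight is $d\beta_i$, so $r\ge d+1$. By \eqref{eq:two}, \eqref{eq:control} and Lemma~\ref{lem:rows}(a), we have $\phi(\Gamma_a)+\phi(\Gamma_b)\le h+O(\Delta)$ for $a\ne b$. Averaging over $a$ and $b$ gives
\begin{equation}\label{eq:half}
\frac1r\sum_{a=1}^r\phi(\Gamma_a)\le\frac h2+O(\Delta).
\end{equation}

Condition on $\tau_{\{i\}}=s$. The members of $\mathcal D$ are then included in $J^*$ independently, each with probability $s$. For any fixed $J$ disjoint from $\Gamma_a\cup\{i\}$, apply \eqref{eq:shearer} to the variables $G(\{i\},D)$ with $D\subseteq\Gamma_a$, taking $V=G(\{i\},J)$. This gives
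\[
\EE\,\phi\bigl(J\cup(J^*\cap\Gamma_a)\bigr)\le(1-s)\,\phi(J)+s\,\phi(J\cup\Gamma_a).
\]
In other words, the average of $\phi$ does not decrease if we instead include all of $\Gamma_a$ with probability $s$, and none of it otherwise. We make this replacement for $a=1,\dots,r$ in turn. Whenever two or more parts are included, $\phi$ is $O(\Delta)$. Therefore, by \eqref{eq:half},
\begin{align*}
\EE_\tau\phi(J^*)&\le H(R_i)\int_0^1(1-s)^r\,ds+\sum_{a=1}^r\phi(\Gamma_a)\int_0^1s(1-s)^{r-1}\,ds+O(\Delta)\\
&\le\frac h{r+1}+\frac h{2(r+1)}+O(\Delta).
\end{align*}
Since $r+1\ge d+2$, the second bound follows.
\end{proof}

The last lemma is needed only to pass from $\frac n3$ to its integer part.

\begin{lemma}\label{lem:small}
If $m\le2$, then $H(R_M\mid R_K)\ll\Delta$. If $m=5$ and $d\ge4$, then $H(R_M\mid R_K)\le h+O(\Delta)$.
\end{lemma}

\begin{proof}
By parts (b) and (c) of Lemma~\ref{lem:rows}, any one or two rows have entropy $O(\Delta)$ given all the other rows. This proves the first claim.

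Now let $m=5$ and $d\ge4$. For $i\in M$, choose $\pi(i)\in M\setminus\{i\}$ with $w_{i\pi(i)}$ maximal. Then
\[
4\bigl(w_i(K)+w_{i\pi(i)}\bigr)\ge d\beta_i\ge4\beta_i,
\]
so $K\cup\{\pi(i)\}$ controls $i$. The graph on $M$ with edges $\{i,\pi(i)\}$ has five vertices, none of them isolated, so one of its components has at least three vertices. Let $i_0$ lie on the cycle of $\pi$ in that component. Every vertex of the component reaches $i_0$ under iteration of $\pi$. Repeated use of \eqref{eq:control} shows that the rows of the component have entropy $O(\Delta)$ given $R_K$ and $R_{i_0}$. At most two rows remain, and they contribute a further $O(\Delta)$. Finally, $H(R_{i_0})\le h+\Delta$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:sets} and~\ref{thm:main}}
Recall that $n=3q+m$, and that \eqref{eq:chains} gives
\[
H(R_{[n]})\le qh+H(R_M\mid R_K)+O(n\Delta).
\]
We will also use the elementary inequality
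\begin{equation}\label{eq:floor}
\frac m4\le\Bigl\lfloor\frac m3\Bigr\rfloor\qquad\text{for integers }m\ge0,\ m\notin\{1,2,5\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sets}]
By \eqref{eq:total}, Lemma~\ref{lem:pair} and the second bound of Lemma~\ref{lem:single},
\[
H(R_M\mid R_K)\le\max\Bigl\{\frac14,\frac3{2(d+2)}\Bigr\}\,mh+O(n\Delta).
\]
The maximum is $\frac38$ for $d=2$, and then $q+\frac38m\le\frac38n$. It is $\frac3{10}$ for $d=3$, and then $q+\frac3{10}m\le\frac n3$. For $d\ge4$ it is $\frac14$, and \eqref{eq:floor} together with Lemma~\ref{lem:small} gives $H(R_M\mid R_K)\le\lfloor\frac m3\rfloor h+O(n\Delta)$ for every $m$.

In all cases $H(R_{[n]})\le\sigma h+O(n\Delta)$. Summing over the types, we get $T_n(A)\le|A|^\sigma e^{O(n\Delta)}$, which is the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $A=\cS(N)$, which we may assume to be non-empty. Then $h\le\log N$, and $e^{O(n\Delta)}\ll_{n,\ep}N^\ep$ by \eqref{eq:omega}. The case $d\ge4$ is contained in Theorem~\ref{thm:sets}. For $d\in\{2,3\}$, we use \eqref{eq:total}, Lemma~\ref{lem:pair} and the first bound of Lemma~\ref{lem:single} to obtain
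\[
H(R_{[n]})\le\Bigl(q+\frac m{d+1}\Bigr)\log N+O(n\Delta).
\]
For $d=2$, the coefficient of $\log N$ is $\frac n3$. For $d=3$ and $m\ne5$, it can be replaced by $\lfloor\frac n3\rfloor$, by \eqref{eq:floor} and the first part of Lemma~\ref{lem:small}. For $d=3$ and $m=5$, we have $n\equiv2\pmod3$, and the coefficient is $\lfloor\frac n3\rfloor+\frac14$. Summing over the types completes the proof.
\end{proof}

\section{A note about the polynomial \texorpdfstring{$x^2+1$}{x2+1}}\label{section:lower}

If $u,v\in\Z^2$ and $\det(u,v)=\pm1$, then
\begin{equation}\label{eq:lagrange}
(u\cdot v)^2+1=|u|^2|v|^2.
\end{equation}
So a cycle of vectors in which neighbours form a basis of $\Z^2$ produces values of $x^2+1$ with a square product. The shortest such cycles are, up to signs, the superbases of Conway (\cite{Con}). To make the values square-free, we sieve with the following case of a theorem of Nevo--Sarnak. Here $\|\gamma\|^2$ is the sum of the squares of the entries of $\gamma$.

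\begin{thm}[Theorems 3.1 and 3.2 from \cite{NS}, for $\SL_2$]\label{thm:NS}
There are a constant $\delta\in(0,1)$ and a function $V(Y)\asymp Y$ such that, for large $Y$,
\[
\#\{\gamma\in\SL_2(\Z):\|\gamma\|^2\le Y,\ \gamma\equiv\gamma_0\ (\mathrm{mod}\ \ell)\}=\frac{V(Y)}{|\SL_2(\Z/\ell\Z)|}+O(Y^{1-\delta}),
\]
uniformly in $\ell\ge1$ and $\gamma_0\in\SL_2(\Z/\ell\Z)$.
\end{thm}

\begin{lemma}\label{lem:cycles}
Let $P(x)=x^2+1$ and $r\in\{3,4,5\}$. For large $N$, there is a family of $\gg N$ tuples counted by $T_r(N)$ such that each integer occurs in $O_\ep(N^\ep)$ of them.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Write $n=3(k-1)+r$, where $k=\lfloor\frac n3\rfloor$ and $r\in\{3,4,5\}$. Choose successively $k-1$ triples and one $r$-tuple from the families of Lemma~\ref{lem:cycles}, and concatenate them. At each step only $O_{n,\ep}(N^\ep)$ choices share an entry with an earlier one. This gives $\gg_nN^k$ tuples counted by $T_n(N)$.
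\end{proof}

\subsection{Proof of Lemma~\ref{lem:cycles}}
Put $Y=N/10$, and consider the matrices $\gamma\in\SL_2(\Z)$ with $\|\gamma\|^2\le Y$.

\medskip
\noindent\textbf{Step 1: the construction.}
Let $u,v$ be the columns of $\gamma$. Define
\[
z_0=z_r=u,\qquad z_j=v+(j-1)u\quad(1\le j\le r-1),
\]
and put $\xi_j=z_{j-1}\cdot z_j$ for $1\le j\le r$. For a suitable sign, the matrix $(z_{j-1},\pm z_j)$ is $\gamma$ multiplied on the right by a fixed element of $\SL_2(\Z)$. By \eqref{eq:lagrange}, $\prod_j(\xi_j^2+1)$ is a square. In terms of $a=|u|^2$, $b=|v|^2$ and $x=u\cdot v$, we have
\begin{equation}\label{eq:forms}
\begin{gathered}
\xi_1=x,\qquad\xi_r=x+(r-2)a,\\
\xi_j=b+(2j-3)x+(j-1)(j-2)a\quad(2\le j\le r-1).
\end{gathered}
\end{equation}
In particular, $|\xi_j|\le10Y=N$. We associate to $\gamma$ the tuple $(|\xi_1|,\dots,|\xi_r|)$.

An element of $\SL_2(\Z)$ is determined by the Gram matrix of its columns up to four rotations. Since $\xi_1,\xi_2,\xi_r$ determine $a,b,x$, each tuple comes from $O(1)$ matrices. Also, by \eqref{eq:lagrange} and the divisor bound, the value of $|\xi_j|$ leaves $O_\ep(N^\ep)$ choices for the Gram matrix of $z_{j-1},z_j$. Hence
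\begin{equation}\label{eq:multiplicity}
\text{each value of $|\xi_j|$ comes from $O_\ep(N^\ep)$ matrices $\gamma$.}
\end{equation}
It remains to find $\gg N$ matrices for which the $|\xi_j|$ are distinct and non-zero, and all the $\xi_j^2+1$ are square-free.

\medskip
\noindent\textbf{Step 2: distinctness.}
The functions $a,b,x$ are linearly independent on $\SL_2(\Z)$, as $(a,b,x)$ takes the values $(1,1,0)$, $(1,2,1)$ and $(2,1,1)$. By \eqref{eq:forms}, none of the polynomials $\xi_j$ and $\xi_i\pm\xi_j$, $i\ne j$, vanishes identically on $\SL_2$. Since $\SL_2$ is absolutely irreducible, each of them vanishes on a proportion $O(1/p)$ of $\SL_2(\Z/p\Z)$. Applying Theorem~\ref{thm:NS} with an arbitrarily large fixed prime $p$, we see that the $|\xi_j|$ are distinct and non-zero for all but $o(N)$ matrices.

\medskip
\noindent\textbf{Step 3: local densities.}
Call $\gamma$ \emph{bad at $p$} if $p^2\mid\xi_j^2+1$ for some $j$, and let $\rho_p$ be the proportion of such elements in $\SL_2(\Z/p^2\Z)$. The choice $u=(1,0)$, $v=(-1,1)$ gives $|\xi_j|\le3$ for all $j$, so that $\xi_j^2+1\in\{1,2,5,10\}$. Hence $\rho_p<1$ for every $p$.

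We claim that $\rho_p\ll p^{-2}$. We may assume that $p\equiv1\pmod4$, since otherwise $\rho_p=0$. By Step 1 it suffices to consider $j=1$. Choose $\iota$ with $\iota^2\equiv-1\pmod{p^2}$, and set
\[
\begin{pmatrix}e_{11}&e_{12}\\e_{21}&e_{22}\end{pmatrix}=\begin{pmatrix}1&\iota\\1&-\iota\end{pmatrix}\gamma.
\]
Modulo $p^2$, the difference $e_{11}e_{22}-e_{12}e_{21}$ is the unit $-2\iota$, while $\xi_1^2+1=(e_{11}e_{22})(e_{12}e_{21})$. If this vanishes, then one of the two factors is zero and the other is a prescribed unit. This leaves $O(p^4)$ of the $p^6-p^4$ matrices, proving the claim. It follows that $\rho=\prod_p(1-\rho_p)>0$.

\medskip
\noindent\textbf{Step 4: the sieve.}
Let $p_0$ be a large constant, and put $W=Y^{\delta/10}$. By Theorem~\ref{thm:NS} and the Chinese remainder theorem, at least $(\rho+o(1))V(Y)$ matrices are not bad at any $p\le p_0$. By the same theorem, the number that are bad at some $p\in(p_0,W]$ is
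\[
\ll\sum_{p_0<p\le W}\Bigl(\frac Y{p^2}+p^6Y^{1-\delta}\Bigr)\ll\frac Y{p_0}+Y^{1-\frac{3\delta}{10}}.
\]

For larger primes we follow Estermann (\cite{Est}). The number of $\xi\in[N]$ with $p^2\mid\xi^2+1$ for some $p\in(W,N^{3/4}]$ is $O(N/W+N^{3/4})$. If $p>N^{3/4}$, then $\xi^2-sp^2=-1$ for some positive integer $s\le2\sqrt N$, and each of these Pell equations has $O(\log N)$ solutions with $\xi\le N$. By \eqref{eq:multiplicity}, only $o(N)$ matrices are therefore bad at some $p>W$.

Taking $p_0$ large enough and using Step 2, we are left with $\gg N$ suitable matrices. This proves the lemma. \qed

\end{document}
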